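\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsfonts, amsthm}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\usepackage{thm-restate}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}

\title{Optimal Sorting from a Directed Acyclic Graph by Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sorting under partial information goes back to Fredman (1976). We must recover an unknown linear order $L$ on $n$ elements by asking an oracle to compare pairs, and we are told in advance a partial order $P$ that $L$ extends. If $P$ has $e(P)$ linear extensions, then every algorithm needs $\log e(P)$ queries for some $L$.

Suppose that the partial order $P_G$ is given by a directed acyclic graph $G$ with $m$ edges. Haeupler, Hlad\'ik, Iacono, Rozho\v{n}, Tarjan and T\v{e}tek showed that $O(\log e(P_G))$ queries and $O(n+m+\log e(P_G))$ time suffice. Van der Hoog, Rotenberg and Rutschmann then gave a simpler proof. In their current form, both proofs import adaptive data structures, and both construct an interval order whose linear extensions they estimate by a continuous argument.

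We give a shorter, self-contained proof. Its core is one double count, of the ways to write down $L$ so that every vertex outside a longest path appears twice. The algorithm needs only arrays, exponential search and the merging of sorted lists.
\end{abstract}

\section{Introduction}

Often we know part of the answer before we start to sort. Fredman~\cite{fredman} asked how many comparisons such knowledge can save.

The input is a set $X$ of $n$ elements, a partial order $P$ on $X$, and an oracle $O_L$ for an unknown linear order $L$ that extends $P$. A \emph{query} names two elements and reveals which comes first in $L$. We want to output $X$ in the order $L$, with few queries and in little time. Each of the $e(P)$ linear extensions of $P$ must lead to a different sequence of answers, so $\log e(P)$ queries are necessary in the worst case.

\paragraph{Previous work.}
Fredman~\cite[TCS'76]{fredman} matches this lower bound up to an additive $O(n)$, and Kahn and Saks~\cite[Order'84]{kahnsaks} match it up to a constant factor. Neither gives an efficient algorithm. Kahn and Kim~\cite[STOC'92]{kahnkim} achieve $O(\log e(P))$ queries in polynomial time. Cardinal, Fiorini, Joret, Jungers and Munro~\cite[STOC'10]{cardinal} lower the time to $O(n^{2.5})$, and introduce the idea of treating a longest chain separately. Faster algorithms depend on how $P$ is represented: see~\cite[SoCG'19]{ambiguous} for a set of intervals and~\cite[FOCS'24]{tight} for a second oracle.

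Haeupler, Hlad\'ik, Iacono, Rozho\v{n}, Tarjan and T\v{e}tek~\cite[SODA'25]{haeupler} take as input a directed acyclic graph $G$ with $m$ edges, which induces a partial order $P_G$. They obtain the optimal bounds of $O(\log e(P_G))$ queries and $O(n+m+\log e(P_G))$ time. Their \emph{topological heapsort} repeatedly outputs the smallest source of $G$. It keeps the sources in a heap with the working-set bound, such as a pairing heap~\cite{iacono}. This gives $O(n+\log e(P_G))$ queries. A second algorithm, with a further analysis, removes the additive $n$ by setting aside the bottlenecks of $G$ (or, in their first version, a longest path).

Van der Hoog, Rotenberg and Rutschmann~\cite[SOSA'25]{simpler} reach the same bounds by inserting the vertices one at a time into a longest path. They use a finger search tree~\cite{huddleston} and a list order structure~\cite{bender}. Their analysis assigns an interval to each vertex and shows that the resulting interval order contains $P_G$. It then applies the \emph{interval lemma} of~\cite{cardinal, ambiguous}, which they reprove by estimating volumes of polytopes. The current version of~\cite{haeupler} adopts this lemma, and gives a short probabilistic proof of a variant that loses an additive $O(n)$.

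Rutschmann~\cite['26]{unified} proves a stronger result, in which all work on $G$ precedes the first query and the remaining time is $O(\log e(P_G))$. He combines the interval lemma with a new and more involved heap, and with a reduction that shortens a longest path.

\paragraph{Contribution.}
We give a simpler proof of the main theorem of~\cite{simpler}, with the same bounds on time, queries and space. We run a topological sort with a priority queue that holds a longest path $\pi$ from the start. Each of the $k$ vertices $x$ outside $\pi$ waits in the queue for some number $d_x$ of iterations, and costs $O(1+\log d_x)$. Optimality follows from two inequalities:
\[
2^k \le e(P_G) \qquad\text{and}\qquad \prod_{x\notin\pi} d_x \le 4^k\, e(P_G).
\]
The first is Lemma~1 of~\cite{simpler}, and we repeat its short proof. The second we prove by a double count, which to our knowledge is new. It replaces the interval order, the interval lemma and the volume estimates of~\cite{simpler}. It loses a factor exponential in $k$ and not in $n$, so there is no additive $n$ to remove afterwards. Section~\ref{sec:queue} builds the queue from sorted lists. Thus the proof uses no finger search tree, list order structure or working-set heap, and it relies on no cited result.

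Several ingredients are borrowed. The main loop is that of topological heapsort, and~\cite{haeupler} also combine it with a search along a separately stored chain. The numbers $d_x$ are the lengths of the intervals in~\cite{simpler}, whose volume argument also holds a chain fixed while the other elements move. Our queue has a guarantee like that of Fischer and Paterson's Fishspear~\cite{fishspear}. It combines exponential search~\cite{bentleyyao}, sorted lists of geometrically growing size~\cite{bentleysaxe, sanders}, and suffix minima as in the soft heap~\cite{chazelle}. For other simple heaps with related guarantees, see~\cite{dijkstra, workingsets}.

\section{Algorithm}
\label{sec:algorithm}

Let $G$ be a directed acyclic graph on $X$, with $n$ vertices and $m$ edges. In the partial order $P_G$, a vertex $u$ precedes $v$ when $G$ has a directed path from $u$ to $v$. So a linear order on $X$ extends $P_G$ exactly when every edge points forward in it. The oracle $O_L$ answers queries about one such order $L$, and the words \emph{smaller} and \emph{larger} refer to $L$. Logarithms have base $2$. A query or an array access takes constant time.

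Throughout, $\pi$ is a longest directed path in $G$, the set $Y$ consists of the vertices not on $\pi$, and $k=|Y|$.

\paragraph{Data structures.}
We use one priority queue. The operation \textsc{Insert}$(x)$ adds $x$ to it, and \textsc{ExtractMin}$()$ removes and returns its smallest element. We want the initial contents to cost no queries, and every other element to pay only for the logarithm of its waiting time.

\begin{restatable}{lemma}{queuelemma}
\label{lem:queue}
There is a deterministic priority queue with the following guarantee. Suppose that it starts with a sorted list $\pi$, receives the elements of a set $Y$ through insertions that are interleaved with extractions, and ends empty. For $x\in Y$, let $d_x$ be the number of extractions after the insertion of $x$, up to and including that of $x$. Put $n=|\pi|+|Y|$ and
\[
D=\sum_{x\in Y}(1+\log d_x).
\]
Then the queue uses $O(D)$ queries, $O(n+D)$ time and $O(n)$ space in total.
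\end{restatable}

An element that is inserted behind $s$ smaller ones has $d_x>s$. So the lemma is immediate if one grants the finger search tree~\cite{huddleston} that is used in~\cite{simpler}: search from the minimum. Section~\ref{sec:queue} proves it without any tree.

\begin{algorithm}[h]
\caption{Sort(directed acyclic graph $G$ on $X$, oracle $O_L$) \hfill time}
\label{algo:sort}
\begin{algorithmic}[1]
\State $\pi\gets$ a longest directed path in $G$; \ $Y\gets X\setminus\pi$; \ $H\gets G$ \Comment{$O(n+m)$}
\State $Q\gets$ a queue that holds the vertices of $\pi$ \Comment{Lemma~\ref{lem:queue}}
\State \textsc{Insert} every source of $H$ that lies in $Y$ \Comment{$O(n)$ and Lemma~\ref{lem:queue}}
\While{$Q$ is not empty}
  \State $v\gets$ \textsc{ExtractMin}$()$; \ output $v$ \Comment{Lemma~\ref{lem:queue}}
  \State Delete $v$ from $H$ \Comment{$O(1+\text{out-degree of } v)$}
  \State \textsc{Insert} every vertex of $Y$ that has just become a source of $H$ \Comment{Lemma~\ref{lem:queue}}
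\EndWhile
\end{algorithmic}
\end{algorithm}

\paragraph{Algorithm and runtime analysis.}
Algorithm~\ref{algo:sort} gives the pseudocode. Let $\ell(x)$ be the largest number of vertices on a directed path that ends in $x$. One pass over $G$ in topological order computes $\ell$, and with it $\pi$. The path $\pi$ is already sorted, because $L$ extends $P_G$. We detect new sources by keeping the in-degree of each vertex in $H$. All work outside the queue therefore takes $O(n+m)$ time and space, and no queries.

Let $r(x)\in\{1,\dots,n\}$ be the rank of $x$ in $L$. By induction, iteration $t$ outputs the vertex $v$ of rank $t$. Indeed, the earlier iterations have removed exactly the vertices smaller than $v$, and these include all its in-neighbours. So $v$ is in $Q$, either from the start or since it became a source, and it is the minimum of $Q$. Every vertex enters $Q$ once, so $Q$ is empty after $n$ iterations.

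Let $p(x)$ be the largest rank of an in-neighbour of $x$ in $G$, or $0$ if there is none. A vertex $x\in Y$ is inserted at the end of iteration $p(x)$, or before the loop if $p(x)=0$. It is extracted in iteration $r(x)$. Hence
\begin{equation}
\label{eq:wait}
d_x=r(x)-p(x).
\end{equation}
By Lemma~\ref{lem:queue}, the algorithm uses $O(n+m+D)$ time and $O(D)$ queries.

\subsection{Proof of optimality}

We have $D=k+\log\prod_{x\in Y}d_x$, and we bound the two terms in turn.

\begin{lemma}[Lemma~1 in~\cite{simpler}]
\label{lem:k}
We have $2^k\le e(P_G)$.
\end{lemma}

\begin{proof}
Group the vertices by their value of $\ell$. This gives $|\pi|=n-k$ non-empty groups. Since $\ell$ increases along every edge, we obtain a linear extension by listing the groups by increasing $\ell$, each in any order. A group of size $s$ has $s!\ge 2^{s-1}$ orders, so $e(P_G)\ge 2^{n-(n-k)}$.
\end{proof}

For the second term, we let each vertex of $Y$ appear twice: at its true position, and at some point during its wait in the queue.

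\begin{definition}
\label{def:doubled}
Let $Y'$ contain a new \emph{copy} $x'$ of each $x\in Y$. A \emph{doubled order} is a linear order on $X\cup Y'$ that agrees with $L$ on $X$, and in which each copy $x'$ comes before $x$ and after all in-neighbours of $x$ in $G$.
\end{definition}

For example, let $G$ consist of the path $\pi=(a,b,c)$, an edge from $a$ to $y$, and an isolated vertex $x$. If $L=(a,x,b,y,c)$, then $(x',a,y',x,b,y,c)$ is a doubled order.

\begin{lemma}
\label{lem:count}
We have $\prod_{x\in Y}d_x\le 4^k\,e(P_G)$.
\end{lemma}

\begin{proof}
We count the doubled orders in two ways. Starting from $L$, we may put each copy $x'$ in the gap just before any vertex of rank $p(x)+1,\dots,r(x)$, and order copies that share a gap arbitrarily. By~\eqref{eq:wait}, this gives at least $\prod_{x\in Y}d_x$ doubled orders.

On the other hand, any two elements of $X\cup Y'$ lie together in $\pi\cup Y$, in $\pi\cup Y'$, or in $Y\cup Y'$. So a doubled order is determined by its restrictions to these three sets.
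\begin{itemize}[itemsep=2pt]
\item The restriction to $\pi\cup Y$ is $L$.
\item The restriction to $\pi\cup Y'$ is a linear extension of $P_G$, once we read each $x'$ as $x$. To see this, write $u'=u$ for $u\in\pi$. For every edge $(u,v)$ of $G$, the element $u'$ equals or precedes $u$, and $u$ precedes $v'$. So there are at most $e(P_G)$ possibilities.
\item The first two restrictions fix the order within $Y$ and within $Y'$. The restriction to $Y\cup Y'$ is then determined by which of its $2k$ positions hold copies. This leaves at most $2^{2k}$ possibilities.
\end{itemize}
Hence there are at most $4^k\,e(P_G)$ doubled orders.
\end{proof}

The main theorem follows.

\begin{theorem}
\label{thm:main}
Let $G$ be a directed acyclic graph on $X$ with $n$ vertices and $m$ edges, and let $O_L$ be an oracle for a linear order $L$ that extends $P_G$. Algorithm~\ref{algo:sort} outputs $X$ in the order $L$. It is deterministic, makes $O(\log e(P_G))$ queries, and runs in $O(n+m+\log e(P_G))$ time and linear space.
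\end{theorem}

\begin{proof}
We have seen that the algorithm is correct and uses linear space, $O(n+m+D)$ time and $O(D)$ queries. By Lemmas~\ref{lem:count} and~\ref{lem:k},
\[
D=k+\log\prod_{x\in Y}d_x\le 3k+\log e(P_G)\le 4\log e(P_G). \qedhere
\]
\end{proof}

\section{Deriving Lemma~\ref{lem:queue} from first principles}
\label{sec:queue}

It remains to build the queue.

\queuelemma*

\noindent
The analysis uses one observation:
\begin{equation}
\label{eq:rank}
\text{if the queue ever holds $x\in Y$ together with $s$ smaller elements, then } d_x\ge s+1.
\end{equation}
This holds because all $s$ of them must be extracted before $x$.

We keep $\pi=(u_1,\dots,u_h)$ in an array, and let $i$ count how many of its elements have been extracted. We keep the inserted elements in sorted linked lists $B_0,B_1,\dots$, with $|B_j|<2^{j+1}$ between operations. Each list stores its size, and each element stores the index of its list. A pointer $\mu_j$ indicates the smallest element of $B_j\cup B_{j+1}\cup\cdots$, if there is one. After a change to $B_0,\dots,B_j$ we \emph{refresh from $j$}: for $t=j,\dots,0$, we set $\mu_t$ to the smaller of $\mu_{t+1}$ and the head of $B_t$, ignoring any that is missing.

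\medskip\noindent
\textsc{Insert}$(x)$ has two steps.
\begin{enumerate}[itemsep=2pt]
\item Compare $x$ with $u_{i+1},u_{i+2},u_{i+4},u_{i+8},\dots$ until an element is larger than $x$ or the array ends, and finish with a binary search. This finds the number $s$ of elements among $u_{i+1},\dots,u_h$ that are smaller than $x$. Store $g(x)=i+s$. From now on, as $i$ grows, $x$ is smaller than all remaining elements of $\pi$ exactly when $g(x)\le i$.
\item Merge $x$ into $B_0$ and set $j=0$. While $|B_j|\ge 2^{j+1}$, keep the $2^j$ smallest elements of $B_j$, \emph{promote} the others by merging them into $B_{j+1}$, and increment $j$. Then refresh from $j$.
\end{enumerate}

\noindent
\textsc{ExtractMin}$()$ tests whether $\mu_0$ exists and $g(\mu_0)\le i$. If so, the minimum is $\mu_0$, which is the head of some list $B_j$. We remove it, refresh from $j$, and return it. Otherwise the minimum is $u_{i+1}$. We return it and increment $i$, in constant time and \emph{without a query}.

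\medskip
Both operations preserve the invariants, so the queue is correct. It uses $O(n)$ space.

\begin{claim}
\label{claim:promotions}
There are at most $D$ promotions in total.
\end{claim}

\begin{proof}
The $(j+1)$-th promotion of an element $x$ takes it from $B_j$ to $B_{j+1}$, and leaves $2^j$ smaller elements behind. By~\eqref{eq:rank}, $d_x>2^j$. So $x$ is promoted at most $1+\log d_x$ times.
\end{proof}

\begin{claim}
\label{claim:cost}
All searches, merges and refreshes together take $O(D)$ time and queries.
\end{claim}

\begin{proof}
The search for $x$ costs $O(1+\log(s+1))$, which is $O(1+\log d_x)$ by~\eqref{eq:rank}. Merging $x$ into $B_0$ costs $O(1)$.

A round that promotes $q$ elements from $B_j$ has $q\ge 2^j$. Its cost is linear in $|B_j|+|B_{j+1}|\le q+2^j+2^{j+2}\le 6q$, which is $O(1)$ per promotion.

A refresh from $j$ costs $O(1+j)$, and there are $2|Y|$ refreshes. If it ends an insertion, then that insertion made at least $j$ promotions. If it ends the extraction of $x$, then $x$ was promoted $j$ times. So the refreshes cost $O(|Y|)$, plus $O(1)$ per promotion. Now apply Claim~\ref{claim:promotions} and $|Y|\le D$.
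\end{proof}

All other work takes $O(n)$ time and makes no queries. This proves Lemma~\ref{lem:queue}, and completes the proof of Theorem~\ref{thm:main}.

\end{document}
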